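\documentclass[12pt,letterpaper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\title{General solution and minimal fermion content\\ of Abelian gauge symmetries with Dirac seesaws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all anomaly-free chiral $U(1)$ extensions of the Standard Model by singlet fermions in which neutrino masses come from a type-I or type-II Dirac seesaw and one scalar gives mass to all the remaining singlets. Previous classifications were scans with at most twelve charges, none larger than 30. Our solution is analytic and has neither restriction. For each seesaw, with an active or a dark symmetry and an operator of dimension 5 or 6, we determine the least number of fermions that leaves a remnant $\Z_n$, for every $n\ge2$. We also determine, for every $k$, the least number for which the gauge symmetry keeps $k$ dark matter components stable whatever their masses. For an active symmetry it is $2k+8$ in the type-I seesaw and $2k+4$ in the type-II seesaw.
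\end{abstract}

\section{Introduction}

Neutrino masses and dark matter (DM) both call for physics beyond the standard model (SM). If neutrinos are Dirac particles, an extra $U(1)$ gauge symmetry can address the two problems together. It can forbid the coupling of the right-handed neutrinos (RHNs) to the SM Higgs, leaving room for a type-I~\cite{RW,MS} or type-II~\cite{GH,Ma} Dirac seesaw, while the singlet fermions that cancel its anomalies provide DM candidates. In the most economical models a single scalar $S$ gives mass to all these fermions and breaks the symmetry to a subgroup $\Z_n$, which can stabilize several of them~\cite{Batell,YZ}.

The general solution of the $U(1)$ anomaly equations is known~\cite{CDF,AGT}, but it does not single out the charges for which one scalar suffices. Such models have been obtained from non-Abelian groups~\cite{dGH,BCV} or by computer searches~\cite{Wong,BCR}. For the Dirac seesaws, Bernal and Restrepo~\cite{BR} scanned lists of up to nine charges of absolute value at most 30, and reported six models without massless singlets. Restrepo and Suarez~\cite{RS} extended the scan to twelve charges, at the level of the effective operator, and found 1122 solutions. These include multicomponent DM models based on $\Z_6$ and $\Z_{14}$. To our knowledge this is the largest classification available. A bounded scan, however, cannot decide which remnant symmetries are possible, or how many fermions each of them needs.

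Here we solve the single-scalar problem for any number of fermions and any size of the charges. We then obtain the exact minimal fermion content for every remnant $\Z_n$ and for every number of unconditionally stable DM components. Our starting point is to group the massive fermions in pairs, as Ib\'a\~nez and Ross did to derive congruences for discrete gauge symmetries~\cite{IR} (see also Ref.~\cite{Hsieh}). We keep the exact equation, which is quadratic, and study it with the classical theory of quadratic forms.

Section~\ref{sec:anomaly} derives the quadratic equation. Section~\ref{sec:Dirac} solves it and establishes the minimal numbers, which are collected in Table~\ref{tab:min}. We conclude in section~\ref{sec:con}.

\section{Anomaly conditions}\label{sec:anomaly}

Let the SM be extended by a family-universal $U(1)_X$ and by $N'$ right-handed singlet fermions with rational charges $z_\rho$. The anomalies involving the SM gauge group, together with the SM Yukawa couplings, fix the SM charges to be $m(B-L)$ plus a multiple of the hypercharge. That multiple plays no role below and we set it to zero. The remaining conditions are~\cite{BR}
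\begin{equation}\label{eq:anom}
 \sum_{\rho=1}^{N'}z_\rho+3m=0\,,\qquad \sum_{\rho=1}^{N'}z_\rho^3+3m^3=0\,.
\end{equation}
The symmetry is called \emph{active} if $m\ne0$ and \emph{dark} if $m=0$. The lists of Ref.~\cite{RS} have length $N'+3$ and $N'$, respectively. We take the singlets to be chiral, meaning that no $z_\rho$ vanishes and no two are opposite.

Let $S$ have charge $s\neq0$, and consider a set of \emph{heavy} singlets whose Yukawa couplings to $S$ and $S^*$ give a nonsingular mass matrix. A nonzero term of its determinant defines a permutation $\pi$ with $z_\rho+z_{\pi(\rho)}=\pm s$. Each even cycle of $\pi$ splits into pairs of total charge $\pm s$. Along an odd cycle $z_0,z_1,\dots,z_\ell=z_0$, the numbers $(-1)^iz_i$ go from $z_0$ to $-z_0$ in an odd number of steps $\pm s$. They are thus odd multiples of $s/2$, and since they change sign one of them is $\pm s/2$. Once that field is removed, the rest of the cycle splits into pairs. By chirality all the removed fields have the same charge, so they can be paired among themselves with at most one left over.

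The heavy charges can therefore be written as
\begin{equation}\label{eq:pairs}
 \frac{\epsilon_is+x_i}{2}\,,\quad \frac{\epsilon_is-x_i}{2}\qquad(\epsilon_i=\pm1,\quad i=1,\dots,P)\,,
\end{equation}
with possibly one more Majorana field of charge $es/2$, where $e=\pm1$. We set $e=0$ if it is absent. Conversely, any such set admits a nonsingular mass matrix. Defining
\begin{equation}
 I=2\sum_i\epsilon_i+e\,,\qquad Q(x)=\sum_i\epsilon_ix_i^2\,,
\end{equation}
the heavy fields contribute to the anomalies as
\begin{equation}\label{eq:heavy}
 \sum_{\rm heavy}z_\rho=\frac{Is}{2}\,,\qquad
 \sum_{\rm heavy}z_\rho^3=\frac{Is^3}{8}+\frac{3s}{4}\,Q(x)\,.
\end{equation}

When $s$, $m$ and the $z_\rho$ are scaled to coprime integers, the remnant symmetry is $\Z_n$ with $n=|s|$, as in Refs.~\cite{BR,RS}. We will also use units in which $s=1$. Then $n$ is the least common denominator of $m$ and the $z_\rho$.

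\section{Dirac seesaw models}\label{sec:Dirac}

Neutrino masses arise from the operator $(\nu_R)^\dagger\,L\cdot H\,(S^*/\Lambda)^\delta$, of dimension 5 (D-5) for $\delta=1$ and dimension 6 (D-6) for $\delta=2$. Following Refs.~\cite{BR,RS}, we define a model by these conditions:
\begin{enumerate}
\item The singlets are chiral and satisfy Eq.~\eqref{eq:anom}.
\item There are $N_\nu=2$ or $3$ RHNs, with a common charge $\nu=-m-\delta s$.
\item In the type-II seesaw the mediator is a scalar doublet of charge $-\delta s$. In the type-I seesaw $\delta=2$, and the mediators are two pairs of singlets with charges $(-m,\,m+s)$, as needed for a neutrino mass matrix of rank two. Chirality then requires $m\ne0$.
\item The remaining singlets, which form the \emph{dark sector}, get a nonsingular mass matrix from $S$. Any further type-I mediators are counted among them.
\end{enumerate}
A D-5 type-I seesaw needs vector-like singlets~\cite{BR}, so there are five classes of models. Our lower bounds use only conditions 1--4. The models that attain them satisfy in addition:
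\begin{enumerate}\setcounter{enumi}{4}
\item No renormalizable coupling violates lepton number, or mixes the dark sector with the leptons, the RHNs or the mediators.
\end{enumerate}
We write $D$ for the number of pairs in the dark sector. Thus $D=P$ for type II, $D=P-2$ for type I, and $N'=N_\nu+2P+|e|$.

\subsection{General solution}

Insert Eq.~\eqref{eq:heavy} and $\nu=-m-\delta s$ in Eq.~\eqref{eq:anom}. The linear condition becomes $(3-N_\nu)\,m=(N_\nu\delta-I/2)\,s$, and the cubic one takes the form
\begin{equation}\label{eq:quadric}
 Q(x)=R\,.
\end{equation}
For three RHNs $m$ is free, while
\begin{equation}\label{eq:three}
 I=6\delta\,,\qquad R=3\delta\,(2m+\delta s)^2+(\delta^3-\delta)\,s^2\,.
\end{equation}
For two RHNs $I$ is free, and in terms of $j=I-4\delta$,
\begin{equation}\label{eq:two}
 m=-\frac{js}{2}\,,\qquad R=Cs^2\,,\qquad C=\frac{3j^3-2(j-2\delta)^3-j-4\delta}{6}\,.
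\end{equation}
The numerator vanishes modulo 2 and modulo 3, so $C$ is an integer.

Let $B(x,y)=\sum_i\epsilon_ix_iy_i$. If $x^0$ solves Eq.~\eqref{eq:quadric} and $Q(v)\ne0$, so does the reflected vector
\begin{equation}\label{eq:refl}
 x=x^0-\frac{2B(x^0,v)}{Q(v)}\,v\,.
\end{equation}
All the solutions are now obtained as follows.
\begin{itemize}
\item Suppose that both signs occur, say $\epsilon_1=-\epsilon_2=1$. Chirality requires $u=x_1-x_2\neq0$. Then $u,x_3,\dots,x_P$ are free rational parameters and
\begin{equation}\label{eq:hyp}
 x_{1,2}=\frac{1}{2u}\Big(R-\sum_{i\ge3}\epsilon_ix_i^2\Big)\pm\frac u2\,.
\end{equation}
\item Suppose that all the $\epsilon_i$ equal $\epsilon$. Given one solution $x^0$, any other solution $x$ is produced by Eq.~\eqref{eq:refl} with $v=x^0-x$. For three RHNs $P=3\delta$, and an $x^0$ is formed by taking three times each of the numbers $2m+(2l-1)s$, $l=1,\dots,\delta$. For two RHNs an $x^0$ exists exactly when $\epsilon C$ is a sum of $P$ integer squares. Indeed, by the two-, three- and four-square theorems~\cite{Grosswald}, an integer is a sum of $P$ rational squares only if it is a sum of $P$ integer squares.
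\end{itemize}
\emph{The type-II models are precisely the chiral members of these families. The type-I models are the chiral members with $\delta=2$ in which two pairs have $\epsilon_i=1$ and $x_i=2m+s$.} The latter are parametrized in the same way after moving those two terms to the right-hand side. The derivation holds for any $\delta\geq1$, so it also solves the effective-operator problem of Ref.~\cite{RS}.

\subsection{Unconditional stability}\label{sec:stab}

We first identify the charge that protects DM. Take coprime integer charges and let $\sigma=\gcd(s,2m)$. A color-singlet product of SM fields containing $F$ fermions has $B-L\equiv F\pmod 2$, so its charge is $mF$ modulo $2m$. A Lorentz-invariant operator contains an even number of fermions. Hence every gauge-invariant interaction, of any dimension, conserves the sum over singlets of
\begin{equation}
 d_\rho=z_\rho-m\pmod\sigma\,.
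\end{equation}
The RHNs and the mediators have $d=0$. So does the unpaired Majorana field: it occurs only for two RHNs and odd $j$, and then $z-m=(e+j)s/2$. The members of the $i$th dark pair have opposite charges $\pm d_i$. Let $G\subseteq\Z_\sigma$ be the group generated by $d_1,\dots,d_D$, and define
\begin{equation}
 \tau=\text{the least number of the $d_i$ that generate $G$}\,.
\end{equation}

A particle cannot decay if its charge lies outside the subgroup generated by the charges of the lighter ones. By induction on the mass, the particles with this property generate $G$. Thus \emph{at least $\tau$ species are stable for every mass spectrum}. The selection rule guarantees no more, because it lets all the other dark fermions decay when a generating set is light enough. We therefore call $\tau$ the number of unconditionally stable components, borrowing the term from Ref.~\cite{YZ}.

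Refs.~\cite{BR,RS} use a different criterion: $\Z_n$ should split into two coprime factors, each with a fermion charged only under it. A light third fermion charged under both factors can still destabilize these two. The $\Z_6$ model studied in Ref.~\cite{BR}, and all the $\Z_6$ and $\Z_{14}$ models tabulated in Ref.~\cite{RS}, contain a fermion whose charge generates the whole group, and so have $\tau=1$. The lower bound that follows applies to both criteria.

\paragraph{Lower bound.}
\emph{In any model, each $d_i$ lies in the subgroup generated by the others.} To see this, we first show that whenever $s$ and $2m$ are integers, $R$ is an integer with
\begin{equation}\label{eq:parity}
 R\equiv P\,(s+2m)\pmod2\,.
\end{equation}
For three RHNs this follows from Eq.~\eqref{eq:three} and $P\equiv\delta\pmod 2$. For two RHNs we have $s+2m=(1-j)s$. If $j$ is odd, Eq.~\eqref{eq:two} gives $6C\equiv0\pmod4$, so $C$ is even. If $j$ is even it gives $6C\equiv-j\pmod4$, so $C\equiv j/2\equiv P\pmod2$. Eq.~\eqref{eq:parity} holds in both cases.

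Now write $z_l=(\epsilon_ls+x_l)/2$ and fix $i$. Rescale the charges so that $s$, $2m$ and the $z_l-m$ with $l\ne i$ generate the additive group $\Z$. For $l\neq i$, $x_l$ is then an integer congruent to $s+2m$ modulo 2. By Eqs.~\eqref{eq:quadric} and~\eqref{eq:parity}, the same is true of $x_i^2$, and hence of the rational number $x_i$. Therefore $z_i-m=(x_i+\epsilon_is-2m)/2$ is an integer, as claimed.

One dark pair can thus always be omitted from a generating set, and
\begin{equation}\label{eq:bound}
 \tau\ge k\ge1\quad\Longrightarrow\quad D\ge k+1\,.
\end{equation}
Likewise, $k$ nonzero charges with pairwise coprime orders require $D\ge k+1$, since none of them is generated by the other $k-1$.

\paragraph{Saturation.}
Set $s=1$, and suppose that $m$ is an integer, $e=0$ and $D\ge3$. Here $Q$ and $B$ are restricted to the dark pairs. \emph{If the equation for the dark pairs has an integer solution $x^0$ without vanishing entries, chiral or not, then it has a rational solution with $\tau=D-1$ whose dark charges are chiral and non-integer.}

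To each set of two indices $\{i,l\}$ assign its own prime $p=p_{il}\equiv1\pmod4$, not dividing any entry of $x^0$. The congruence $\epsilon_i+\epsilon_lr^2\equiv0\pmod p$ has two roots $\pm r$. At least one of them has $\epsilon_ix_i^0+\epsilon_lx^0_lr\not\equiv0\pmod p$, because the two values add up to $2\epsilon_ix^0_i$. Replacing this root $r$ by $r+p$ if necessary, we may assume that $p^2\nmid\epsilon_i+\epsilon_lr^2$. The Chinese remainder theorem gives an integer vector $v$ such that, for every $\{i,l\}$,
\begin{equation}
 v_i\equiv1\,,\qquad v_l\equiv r\,,\qquad v_a\equiv0\quad(a\ne i,l)\pmod{p_{il}^2}\,.
\end{equation}
Then $p_{il}$ divides $Q(v)$ exactly once and does not divide $B(x^0,v)$. In the solution~\eqref{eq:refl}, it therefore divides the denominators of the charges of pairs $i$ and $l$, and of no other pair.

In these units $d_i$ is the charge modulo 1. A generating set must then meet every $\{i,l\}$, so $\tau=D-1$. No dark charge is an integer. Finally, charges from two pairs $i\ne l$ are not opposite: for a third index $a$, the prime $p_{ia}$ divides only one of their denominators.

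\paragraph{Size of the group.}
Many primes are unavoidable when $\tau=D-1$. Omitting any two pairs $i,l$ leaves a proper subgroup of the cyclic group $G$, which lies in $pG$ for some prime $p$ dividing $|G|$. Since each charge is generated by the others, neither $d_i$ nor $d_l$ lies in $pG$. The prime thus determines $\{i,l\}$. A model with $\tau=k$ and $D=k+1$ therefore has at least $k(k+1)/2$ distinct primes in $n$. In particular, $n\ge30$ for $k=2$ and $n\ge30030$ for $k=3$.

\subsection{Minimal fermion content}

\begin{table}[t]
\centering\small
\begin{tabular}{l|rl|ll}
\toprule
Seesaw & \multicolumn{2}{c|}{Least $N'$ with remnant $\Z_n$} & \multicolumn{2}{c}{Least $N'$ with $\tau\ge k$}\\
\midrule
Type I, D-6 & 11 & $n\equiv2\pmod4$ & $2k+8$ & \\
 & 10 & otherwise & & \\
\midrule
Type II, active, D-5 & 7 & $n\equiv2\pmod4$ & $2k+4$ & \\
 & 6 & otherwise & & \\
\midrule
Type II, active, D-6 & 6 & all $n$ & $2k+4$ & \\
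\midrule
Type II, dark, D-5 & 6 & every prime factor $\equiv1\pmod4$ & $2k+4$ & $k$ odd\\
 & 10 & $n$ even or $n=3$ & $2k+5$ & $k$ even\\
 & 9 & otherwise & & \\
\midrule
Type II, dark, D-6 & 14 & $n=2$, $n=3$ or $4\mid n$ & $10$ & $k=1$\\
 & 10 & otherwise & $2k+4$ & $k\ge3$ odd\\
 & & & $2k+6$ & $k$ even\\
\bottomrule
\end{tabular}
\caption{Exact minimal number of singlet chiral fermions, including the RHNs and the type-I mediators, for every $n\ge2$ and every $k\ge1$.}
\label{tab:min}
\end{table}

The minimal numbers are given in Table~\ref{tab:min}, and the rest of this section proves its entries. We begin with three ingredients shared by several classes, in units $s=1$.

\paragraph{A block with prescribed denominator.}
For $K\ne0$, take one pair with $\epsilon=1$ and one with $\epsilon=-1$, with
\begin{equation}\label{eq:block}
 x_\pm=\frac{Kr}{8}\pm\frac2r\,,\qquad\text{so that}\qquad x_+^2-x_-^2=K\,.
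\end{equation}
These four charges are chiral, since $x_+^2\neq x_-^2$. Modulo 1 they equal $\frac12\pm\frac{Kr}{16}\pm\frac1r$. All four have denominator exactly $n\geq2$ in the following cases:
\begin{itemize}
\item[(a)] $16\mid K$ and any $n$, taking $r=2n$, $n/2$ or $n$ for $n$ odd, $n\equiv2\pmod4$ or $4\mid n$, respectively. The charges are $\frac12\pm\frac1r$ modulo 1.
\item[(b)] $K\equiv8\pmod{16}$ and $n\not\equiv2\pmod4$, taking $r=n$. The charges are $\pm\frac1n$ for odd $n$, and $\frac12\pm\frac1n$ for $4\mid n$.
\item[(c)] $K\equiv4\pmod8$ and $n\equiv2\pmod4$, taking $r=n$. The charges are $\pm\frac1n$.
\end{itemize}

The restriction on $n$ in (b) holds for every rational solution of $x_+^2-x_-^2=K$. Suppose that the four charges had least common denominator $2q$ with $q$ odd. Then $y_\pm=qx_\pm$ would be integers, at least one of them even, with $y_+^2-y_-^2=Kq^2$. Both would be even, and $(y_+/2)^2-(y_-/2)^2\equiv2\pmod4$, which is impossible.

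\paragraph{Small active models.}
Three RHNs need $P\ge3\delta$, so $N'\ge9$ at D-5 and $N'\ge15$ at D-6. This exceeds the corresponding active $\Z_n$ entries of Table~\ref{tab:min}, and for those entries we may assume two RHNs. Let $J$ be the contribution of the dark sector to $I$. The dark pairs obey
\begin{equation}\label{eq:K}
 \sum_{i=1}^D\epsilon_ix_i^2=K(J)\,,
\end{equation}
where $J=I$ and $K=C$ for type II, while $J=I-4$ and $K=C-2(1-j)^2$ for type I. The values we need are listed in Table~\ref{tab:K}.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|rrrrrrrrr}
\toprule
 & $m$ & $J=-4$ & $-3$ & $-2$ & $-1$ & $0$ & $1$ & $2$ & $3$ & $4$\\
\midrule
Type I & $2-J/2$ & 158 & 144 & 127 & 108 & 88 & 68 & 49 & 32 & 18\\
Type II, D-5 & $2-J/2$ & 78 & 72 & 63 & 52 & 40 & 28 & 17 & 8 & 2\\
Type II, D-6 & $4-J/2$ & 502 & 460 & 415 & 368 & 320 & 272 & 225 & 180 & 138\\
\bottomrule
\end{tabular}
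\caption{The constant $K(J)$ of Eq.~\eqref{eq:K}, for two RHNs and $s=1$.}
\label{tab:K}
\end{table}

All these values are positive. This excludes $D=0$, and for $D=1$ it forces $\epsilon_1=1$ and $J\in\{1,2,3\}$. The only squares in those columns are 49 and 225, at $J=2$. They give integer charges and hence $n=1$. Thus \emph{an active model with two RHNs and $n\ge2$ has $D\ge2$}. Moreover, for type I and for type II at D-5, an active model with $D=2$ and $e=0$ must have $J=0$. The value $J=-4$ is excluded by the sign of $K$, and $J=4$ gives $m=0$.

\paragraph{Conditions 1 and 5.}
All our constructions have $2m\in\Z$, and either $m=0$ or $m\ge1$. The singlets carrying lepton number have charge $-m-\delta$ and, for type I, also $-m$ and $m+1$. They are chiral, and any bilinear of them that violates lepton number has charge at least 2 in absolute value, so it cannot couple to $S$. It remains to check that no dark charge $z$ equals $-m$ or $\nu$, or adds up to $0$ or $\pm1$ with one of these charges. This is automatic when $z-m\notin\Z$.

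\subsection{Type-I Dirac seesaw}

Here two RHNs give $N'=6+2D+|e|$, so $n\ge2$ implies $N'\ge10$. Equality requires $J=0$, that is $m=2$ and
\begin{equation}
 x_+^2-x_-^2=88\,.
\end{equation}
By case (b) and its converse, this gives a model with remnant $\Z_n$ exactly when $n\not\equiv2\pmod4$. The ten-fermion model of Ref.~\cite{BR} is the point $(x_+,x_-)=(29/3,\,7/3)$.

For $n\equiv2\pmod4$ we take $J=e=-1$ and the block (c) with $K=108$, which gives $N'=11$. The block charges are at least $25/2$ in absolute value, and the Majorana charge is $-1/2$. The absolute values of $m$ and of the RHN and mediator charges lie between $5/2$ and $9/2$. Conditions 1 and 5 therefore hold.

For $\tau\ge k$, Eq.~\eqref{eq:bound} gives $N'\ge2k+8$. The ten-fermion models attain this for $k=1$. For $k\ge2$ we apply the construction of section~\ref{sec:stab} with $D=k+1$. Writing the entries with $\epsilon_i=-1$ after a semicolon, we start from
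\begin{equation}
 x^0=(13;\,9)\quad(J=0)\qquad\text{or}\qquad x^0=(7,1;\,1)\quad(J=2)\,,
\end{equation}
for even or odd $D$, respectively. We reach the required length by appending copies of $(1;1)$, which change neither $J$ nor $Q$.

\subsection{Type-II Dirac seesaw}

\subsubsection{Active symmetry}

Now two RHNs give $N'=2+2D+|e|$, so $n\ge2$ implies $N'\ge6$. At D-6, the block (a) with $K=320$ attains this for every $n$. At D-5, equality requires $x_+^2-x_-^2=40$, and case (b) and its converse show that this is possible exactly when $n\not\equiv2\pmod4$.

For $n\equiv2\pmod 4$ we take $J=e=-1$ and the block (c) with $K=52$, which gives $N'=7$. Conditions 1 and 5 hold, since $m=5/2$, $\nu=-7/2$, the Majorana charge is $-1/2$, and the block charges are at least $11/2$ in absolute value. For example, the $\Z_2$ model has $s=2$, $m=5$ and singlet charges $(-7,-7,15,-13,11,-13,-1)$.

For $\tau\ge k$, Eq.~\eqref{eq:bound} gives $N'\ge2k+4$, and the six-fermion models attain this for $k=1$. For $k\ge2$ we proceed as for type I. The starting vectors for $J=0$ and $J=2$ are $(7;3)$ and $(3,3;1)$ at D-5, and $(18;2)$ and $(15,1;1)$ at D-6.

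An explicit D-5 model with $k=2$ has $s=m=30$ and singlet charges
\begin{equation}\label{eq:Z30}
 (-60,\,-60,\ \ 86,\,-56,\ \ 87,\,-57,\ \ 65,\,-95)\,.
\end{equation}
Equation~\eqref{eq:K} reads here $71^2+72^2-80^2=17\cdot15^2$. The three Dirac fermions have charges of order 15, 10 and 6 in $\Z_{30}$. None of them generates the group, so the two lightest are always stable. No model with $\tau\ge2$ has fewer fermions, and none with eight fermions has a smaller remnant group.

\subsubsection{Dark symmetry}

For $m=0$, Eqs.~\eqref{eq:three} and~\eqref{eq:two} give $e=0$ and $\sum_i\epsilon_i=\delta N_\nu$. If $P_-$ is the number of pairs with $\epsilon_i=-1$, then
\begin{equation}\label{eq:dark}
 N'=(2\delta+1)N_\nu+4P_-\,,\qquad Q(x)=\tfrac13N_\nu\,\delta\,(4\delta^2-1)\,s^2\,.
\end{equation}
The possible sizes are thus $N'=6,9,10,13,\dots$ at D-5 and $N'=10,14,15,\dots$ at D-6. This explains why the dark models tabulated in Ref.~\cite{RS} all have 6, 9 or 10 fermions.

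The dependence on $k$ follows at once. At D-5 we have $D\equiv N_\nu\pmod2$. By Eq.~\eqref{eq:bound}, the best choice is $D=k+1$, with two RHNs for odd $k$ and three for even $k$. For $k\ge2$ it is realized from $x^0=(1,\dots,1)$, and for $k=1$ by the six-fermion models below. At D-6, $D$ is even and at least 4. The best choice is the least such $D\ge k+1$, with two RHNs. It is realized from $x^0=(3,3,1,1)$ by appending copies of $(1;1)$.

For the dependence on $n$ we need some classical counting formulas~\cite{Grosswald,Cox}. An integer vector is called primitive if its entries have no common factor. For odd $q>1$ with $\omega$ distinct prime factors, put
\begin{equation}
 F_\Delta(q)=\prod_{p^\alpha\parallel q}\tfrac12\,p^{\alpha-1}\left[p-\leg{-\Delta}{p}\right],
\end{equation}
where $\leg{\cdot}{p}$ is the Legendre symbol. Gauss's three-square theorem and the class number formula for quadratic orders give the numbers of primitive solutions, counted with signs and order:
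\begin{equation}\label{eq:ternary}
 a^2+b^2+c^2=q^2:\quad 6\cdot2^\omega F_1(q)\,,\qquad\quad
 a^2+b^2+c^2=3q^2:\quad 8\cdot2^\omega F_3(q)\,.
\end{equation}
For odd $q\ge1$, the corresponding numbers for two binary forms are
\begin{align}
 u^2+2v^2=q^2&:\quad 2\cdot2^\omega\ \text{ if every prime $p\mid q$ is $1$ or $3$ modulo $8$},\label{eq:bin2}\\
 u^2+uv+v^2=q^2&:\quad 6\cdot2^\omega\ \text{ if every prime $p\mid q$ is $1$ modulo $3$},\label{eq:bin3}
\end{align}
and zero otherwise.

When $P_-=0$ we use coprime integer charges, so that $s=n$ and $x_i\equiv n\pmod 2$. For odd $n$, the charges are coprime exactly when $x$ is primitive. Indeed, $Q(x)$ is $2n^2$, $3n^2$ or $20n^2$ in the cases below, so an odd prime dividing all the $x_i$ also divides $n$. Two dark charges are opposite exactly when
\begin{equation}\label{eq:opp}
 \pm x_i\pm x_l=2n\qquad\text{for some }i\ne l\,.
\end{equation}
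Conditions 1 and 5 hold if this does not happen and no dark charge is a multiple of $n$.

\paragraph{Dimension 5.}
The models with $N'=6$ and $N'=9$ satisfy, respectively,
\begin{equation}
 x_1^2+x_2^2=2n^2\,,\qquad x_1^2+x_2^2+x_3^2=3n^2\,.
\end{equation}
Both require odd $n$. For even $n$, dividing by 4 and reducing modulo 4 shows that each $x_i/2$ has the parity of $n/2$, so all the charges would be even.
\begin{itemize}
\item For $N'=6$, the numbers $\big(\frac{x_1+x_2}2,\frac{x_1-x_2}2,n\big)$ form a primitive Pythagorean triple. One exists exactly when all the prime factors of $n$ are 1 modulo 4. For $n>1$ it always gives a model: both $x_i$ are coprime to $n$, while Eq.~\eqref{eq:opp} would imply $n\mid2x_1^2$. The triple $(3,4,5)$ gives the $\Z_5$ model of Refs.~\cite{Ma,BR}.
\item For $N'=9$, let $n\ne3$ be odd with a prime factor $p\equiv3\pmod4$, and let $x$ be primitive. A dark charge is a multiple of $n$ only if some $|x_i|=n$. The other two squares would then add up to $2n^2$, and $p$ would divide all the entries. It remains to avoid the twelve planes~\eqref{eq:opp}. On the plane $x_{1,2}=n\pm v$ we have $x_3^2+2v^2=n^2$ with $(x_3,v)$ primitive. By Eq.~\eqref{eq:bin2}, the planes contain at most $24\cdot2^\omega$ primitive solutions. If they contain any, $n$ is divisible by 9 or by a prime $\ge11$, and so $F_3(n)\ge9/2$. Equation~\eqref{eq:ternary} then gives at least $36\cdot2^\omega$ solutions in total. In either case a model exists.
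\item For $n=3$, the only primitive solution with $N'=9$ is $(5,1,1)$, up to signs and order. It satisfies Eq.~\eqref{eq:opp} and is not chiral.
\item With $N'=10$ every $n$ occurs. In units $s=1$, take two RHNs, two pairs $(3,-2)$ and the block (a) with $K=2-2\cdot5^2=-48$.
\end{itemize}

Nine fermions also suffice for the two-component criterion of Refs.~\cite{BR,RS}, for which the dark single-scalar models of Ref.~\cite{RS} use ten. The identity $13^2+25^2+109^2=3\cdot65^2$ gives
\begin{equation}
 (-65,\,-65,\,-65,\ \ 39,\,26,\ \ 45,\,20,\ \ 87,\,-22)\,,\qquad s=65\,.
\end{equation}
The first pair is charged only under $\Z_5$ and the second only under $\Z_{13}$. Nine is the minimum, since that criterion requires $D\ge3$.

\paragraph{Dimension 6.}
With $N'=14$ every $n$ occurs. In units $s=1$, take two RHNs, four pairs $(4,-3)$ and the block (a) with $K=20-4\cdot7^2=-176$. The only smaller possibility is $N'=10$, with
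\begin{equation}\label{eq:four}
 x_1^2+x_2^2+x_3^2+x_4^2=20n^2\,.
\end{equation}
It fails in three cases:
\begin{itemize}
\item If $4\mid n$, then $\sum(x_i/2)^2\equiv0\pmod8$. All the $x_i/2$ are even, and so are all the charges.
\item If $n=2$, then $x/2$ is $(3,3,1,1)$ or $(4,2,0,0)$, up to signs and order. The first gives only even charges, and the second is not chiral.
\item If $n=3$, reduction modulo 3 shows that exactly one $x_i$ is a multiple of 3. Being odd, it is $\pm3$ or $\pm9$. This gives a charge $0$ or a charge $6=-\nu$.
\end{itemize}

Every other $n\geq 2$ equals $q$ or $2q$ with $q\ge3$ odd. Given a primitive solution of $a^2+b^2+c^2=q^2$, we solve Eq.~\eqref{eq:four} by
\begin{align}
 n=2q:&\quad x=(4a,\ 4b,\ 4c,\ 8q)\,,\label{eq:even}\\
 n=q:&\quad x=(2q+a+b+c,\ \ 2q+a-b-c,\ \ 2q-a+b-c,\ \ 2q-a-b+c)\,.\label{eq:odd}
\end{align}
In both cases the charges are coprime integers. We say that $(a,b,c)$ is of kind A if a signed sum of two entries equals $q$, and of kind B if a signed sum of all three equals $q$. Note that $|a|,|b|,|c|<q$. The dark charges of Eq.~\eqref{eq:even} are odd, and two of them are opposite only for kind A. In Eq.~\eqref{eq:odd} the $x_i$ are odd, with $0<x_i<4q$ and $x_i+x_l>2q$. Opposite charges again occur only for kind A. A charge is a multiple of $q$ only if some $x_i$ is $q$ or $3q$, which means kind B. It is therefore enough to find a triple of neither kind.

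Kind A consists of twelve planes. On $a+b=q$ we have $(a-b)^2+2c^2=q^2$ with $(a-b,c)$ primitive. By Eq.~\eqref{eq:bin2} there are at most $24\cdot2^\omega$ such triples, and none unless all the prime factors of $q$ are 1 or 3 modulo 8.

Kind B consists of eight planes. On $a+b+c=q$, the integers $u=a-b$ and $v=b-c$ satisfy
\begin{equation}
 u^2+uv+v^2=q^2\,,\qquad 3b=q-u+v\,,
\end{equation}
and primitivity of $(a,b,c)$ gives $\gcd(u,v)\mid3$. If $3\nmid q$, then $(u,v)$ is primitive and at most one of $\pm(u,v)$ makes $b$ an integer. If $3\mid q$, then $u\equiv v\pmod 3$, and $q^2=(u-v)^2+3uv$ shows that 3 divides both. In that case $(u/3,v/3)$ is a primitive representation of $(q/3)^2$, which requires $9\nmid q$. In either case Eq.~\eqref{eq:bin3} allows at most $3\cdot2^\omega$ triples per plane. There are thus at most $24\cdot2^\omega$ triples of kind B, and none unless $q$ or $q/3$ is a product of primes equal to 1 modulo 3.

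We compare these bounds with the total $6\cdot2^\omega F_1(q)$, for $q\ne3,7$.
\begin{itemize}
\item If $5\mid q$, neither kind occurs.
\item If $5\nmid q$, either $q=21$ or $q$ has a prime-power factor $p^\alpha\geq9$. Hence $F_1(q)\ge6$, and the total exceeds the bound for one kind.
\item If both kinds occur, $q$ has a prime factor $\ge19$. Hence $F_1(q)\ge9$, and the total exceeds $48\cdot2^\omega$.
\end{itemize}
A suitable triple thus exists for all $q\ne3,7$.

Only $n=6$, $7$ and $14$ remain. Kind A does not occur for $q=7$, so Eq.~\eqref{eq:even} covers $n=14$. For the other two we take
\begin{align}
 n=6:&\quad(-12,\,-12,\ \ 11,\,-5,\ \ 11,\,-5,\ \ 9,\,-3,\ \ 7,\,-1)\,,\\
 n=7:&\quad(-14,\,-14,\ \ 19,\,-12,\ \ 5,\,2,\ \ 5,\,2,\ \ 4,\,3)\,,
\end{align}
which correspond to $x=(16,16,12,8)$ and $x=(31,3,3,1)$. This completes the proof of Table~\ref{tab:min}.

\section{Conclusions}\label{sec:con}

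Anomaly-free Dirac seesaws in which one scalar gives mass to all the heavy singlets had been classified only by finite scans. We have given their general solution, Eqs.~\eqref{eq:three}--\eqref{eq:hyp}, for any number of fermions and any charges.

Every remnant $\Z_n$ with $n\geq2$ occurs in each of the five classes of models, and never needs more than 14 singlets. The exact minimum depends on the arithmetic of $n$, as shown in Table~\ref{tab:min}. Anomaly cancellation also ties the discrete charge of each dark fermion to those of the others. As a consequence, $k$ unconditionally stable DM components need $k+1$ massive pairs, and we have found the exact minimal number of singlets for every $k$. The smallest two-component models have eight singlets, and Eq.~\eqref{eq:Z30} realizes this with the smallest possible group, $\Z_{30}$.

The general solution also shows when the Dirac nature of neutrinos can be protected by the gauge symmetry. With two RHNs, or with a dark symmetry, $2\nu$ is a multiple of $s$. A Majorana operator for the RHNs is then gauge invariant at some dimension, so lepton number is accidental, as it is in the minimal models above. Forbidding that operator to all orders requires an active symmetry with three RHNs, and hence $N'\ge3+6\delta$.

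We have minimized the number of fermions and not the size of their charges, which can be large in our constructions and then call for a small gauge coupling. Models with a second singlet scalar, also considered in Ref.~\cite{BR}, are not subject to our bounds. The relic abundances of the new models remain to be studied.

\end{document}
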